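\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\Gn}{\mathcal{G}_n}
\newcommand{\Cn}{\mathbf{C}_n}
\newcommand{\A}{\mathbf{A}}
\newcommand{\CT}{\mathbb{C}}
\newcommand{\MT}{\mathbb{M}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\ISP}{\mathsf{ISP}}
\newcommand{\IScP}{\mathsf{IS_cP}^{+}}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\eq}{eq}
\DeclareMathOperator{\End}{End}
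\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[G\"odel algebras and beyond]{G\"odel algebras and beyond:
classifying natural dualities and axiomatising their dual categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the alter egos, of whatever signature, which yield a
duality on the variety generated by a finite Heyting chain, and all those
which yield a full duality. We give explicit axioms for the dual category,
for chains of every length. These come from a dichotomy which holds for
any quasivariety generated by finitely many finite subdirectly irreducible
Heyting algebras, and more widely. If the quasivariety is a variety, it is
strongly dual to the Boolean models of finitely many one-variable
quasi-equations. If it is not, then no dualising alter ego has a dual
category describable by conditions which ignore the topology.
\end{abstract}

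\maketitle

\section{Introduction}\label{sec:intro}

Our starting point is the variety $\Gn=\ISP(\Cn)$ of G\"odel algebras
generated by the $n$-element Heyting chain. We ask three questions about
its natural dualities. Which alter egos of $\Cn$ yield a duality? Which
yield a full duality? And what, intrinsically, is the dual category of a
full duality? We answer all three. The answer to the last rests on a
theorem which covers every finitely generated variety of Heyting algebras.
Clark and Davey's book \cite{CD98} is our reference for natural duality
theory.

Each question has a history. Davey \cite{D76} proved that $\End\Cn$
yields a duality on $\Gn$, and that this is not full when $n\geq4$. Davey
and Priestley \cite{DP96} used test algebras to find optimal dualities for
certain varieties of Heyting algebras. Davey and Talukder \cite{DT05}
found an optimal duality for $\Gn$ given by $n-2$ endomorphisms; for $n=4$
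they also gave a strong duality with two operations and axiomatised its
dual category. Davey, Haviar and Niven \cite{DHN07} showed that full
dualities for $\Gn$ are strong. For an arbitrary finite algebra, Davey,
Pitkethly and Willard \cite{DPW12,DPW18} characterised duality and full
duality at the finite level, by conditions which range over compatible
relations of all arities.

The work closest to ours is that of Cabrer and Priestley \cite{CP}. They
constructed $2^{n-3}(n-2)$ dualising alter egos, each consisting of $n-2$
partial or total endomorphisms, and proved that exactly one of them yields
a full duality \cite[Theorems~3.3 and~5.1]{CP}. They proposed this one as
the setting for the axiomatisation problem for general $n$, and left that
problem open.

The paper is arranged as follows. Section~\ref{sec:prelim} collects the
facts about chains that we need. In Section~\ref{sec:dual} we show that an
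arbitrary alter ego, with relations and partial operations of any arities,
yields a duality on $\Gn$ if and only if a certain graph on $n-2$ vertices
is connected and two simple side conditions hold
(Theorem~\ref{thm:dual}). All the dualities in \cite[Theorem~3.3]{CP} are
instances. It emerges that, for $n\geq5$, the least number of partial
endomorphisms which yield a duality is $n-3$.

In Section~\ref{sec:axioms} we leave chains behind. We consider any finite
set $\CM$ of finite algebras, with a constant, in an arithmetical variety,
such that all their subalgebras are subdirectly irreducible. When
$\ISP(\CM)$ is a variety we describe its dual category by two axiom
schemes in one variable, with no topological separation condition
(Theorem~\ref{thm:standard}). This applies to all finitely generated
varieties of Heyting algebras and of modal algebras. When $\ISP(\CM)$ is
not a variety we prove that no description of this kind exists, for any
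dualising alter ego (Theorem~\ref{thm:nonstandard}).

We should separate what is new in Section~\ref{sec:axioms} from what is
not. Strong dualities given by partial endomorphisms are part of the
established theory of arithmetical varieties \cite{CD98}. Davey and
Talukder \cite{DT03} used multisorted dualities to show that each finitely
generated variety of Heyting algebras is dual to a category of functors
into Boolean spaces. The quasi-primal case, in which all the subalgebras
are simple, goes back to Keimel and Werner \cite{KW}. Our contribution is
the axiomatisation in general, together with its converse. To our
knowledge no axiomatisation was available even for $\Gn$ with $n$
arbitrary.

Section~\ref{sec:full} identifies all the full dualities for $\Gn$
(Theorem~\ref{thm:full}). For a set of partial endomorphisms the criterion
is strong connectivity of a digraph, together with one side condition.
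Every full duality needs at least $n-2$ operations, and exactly $(n-3)!$
sets of partial endomorphisms attain this bound; one of them is the set
found in \cite{CP}. In Section~\ref{sec:appl} we solve the axiomatisation
problem for that set (Theorem~\ref{thm:explicit}), and we characterise the
dual spaces in Davey's original duality. In statements about $\Gn$ we
always assume that $n\geq4$, the smaller cases being classical.

\section{Finite Heyting chains}\label{sec:prelim}

Put $m=n-2$. We write the universe of $\Cn$ as $C=\{0,1,\dots,m,\top\}$,
where $\top=m+1$. Here $a\to b$ is $\top$ if $a\leq b$ and is $b$
otherwise. Let $[k]=\{1,\dots,k\}$ and $I=[m]$. The subalgebras of $\Cn$
are the sets $\widehat U=U\cup\{0,\top\}$ with $U\subseteq I$. We compose
maps from right to left, and we count endomorphisms among the partial
endomorphisms.

A map between Heyting chains is a homomorphism precisely when it preserves
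the order and the bounds and is injective off the pre-image of $\top$.
Hence a finite chain maps onto every chain no longer than itself, and
\emph{a homomorphism between finite chains is determined by its domain and
its range}. We use this repeatedly.

Let $e_U$ be the endomorphism with range $\widehat U$. For $i,j\in I$ let
$S_i=C\setminus\{i\}$, let $h_i$ be the endomorphism with range $S_i$, and
let $p_{ij}\colon S_i\to S_j$ be the unique isomorphism. Thus $h_i(a)=a+1$
if $i\leq a\leq m$, and $h_i(a)=a$ otherwise. We have
\begin{equation}\label{eq:basic}
p_{jk}p_{ij}=p_{ik},\qquad p_{ij}h_i=h_j,\qquad
h_j{\restriction}_{S_m}=p_{mj}.
\end{equation}
Following \cite{CP}, we write $g_i=p_{i,i+1}$ and $f_i=p_{i+1,i}$ for
$1\leq i<m$. We also set $h_{m+1}=\id$. The relations in our first lemma
are a truncated form of the familiar cosimplicial identities.

\begin{lemma}\label{lem:monoid}\
\begin{enumerate}
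\item[(i)] The monoid $\End\Cn$ is presented by the generators
$h_1,\dots,h_m$ and the relations $h_{j+1}h_i=h_ih_j$, for
$1\leq i\leq j\leq m$.
\item[(ii)] Every partial endomorphism of $\Cn$ is a restriction of a
composite of the maps $g_1,\dots,g_{m-1},h_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both sides of the relation have range $C\setminus\{i,j+1\}$ if $j<m$,
and range $S_i$ if $j=m$. So the relations hold. Replacing $h_ih_j$ by
$h_{j+1}h_i$ in a word either shortens it, or keeps its length and
increases the sum of its indices. Every word can therefore be reduced to
one of the form $h_{i_1}\cdots h_{i_k}$ with $m\geq i_1>\dots>i_k$. This
composite has range $C\setminus\{i_1,\dots,i_k\}$, so each endomorphism is
represented by exactly one reduced word.

(ii) Since $h_{i+1}=g_ih_i$ for $i<m$, every endomorphism is such a
composite. Let $p$ have domain $\widehat U$ and range $\widehat V$, and
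let $k=|U|$. If $U\neq[k]$, choose $i\in I\setminus U$ with $i+1\in U$.
Then $g_i$ maps $U$ onto a $k$-element subset of $I$ with smaller sum.
Repeating this, we obtain a composite $t$ which maps $\widehat U$ onto
$\widehat{[k]}$. As $|V|\leq k$, the restriction of $e_Vt$ to $\widehat U$
has range $\widehat V$, and so is $p$.
\end{proof}

The next lemma is a case of a theorem of Balbes and Horn \cite{BH}.

\begin{lemma}\label{lem:proj}
Let $\phi\colon\A\to\mathbf B$ be a surjective homomorphism of Heyting
algebras. Every homomorphism $x\colon\Cn\to\mathbf B$ factors through
$\phi$.
\end{lemma}

\begin{proof}
For $i\in I$ choose $b_i$ with $\phi(b_i)=x(i)$. Put $a_0=\bot$ and
$a_i=b_i\vee(b_i\to a_{i-1})$. Then $\phi(a_i)=x(i)$, $a_{i-1}\leq a_i$
and $a_i\to a_{i-1}=a_{i-1}$. For $j<i$ it follows that
$a_j\leq a_i\to a_j\leq a_{j+1}\to a_j=a_j$. So $i\mapsto a_i$,
$\top\mapsto\top$ is the required homomorphism.
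\end{proof}

We shall call on two standard facts. In a variety with a majority term, a
subalgebra of a finite product is determined by its projections onto pairs
of coordinates \cite{BP}. In a congruence permutable variety, a subdirect
product $r$ of two algebras $S$ and $T$ has the form
\begin{equation}\label{eq:fleischer}
r=\{\,(a,b)\in S\times T\mid\phi(a)=\psi(b)\,\},
\end{equation}
where $\phi\colon S\to Q$ and $\psi\colon T\to Q$ are surjective
homomorphisms \cite{Fl}.

Let $r$ be a subalgebra of $\Cn^2$, written in this form. Then $Q$ is a
chain. If $|Q|=n$, then $r$ is the diagonal of $C$. If $|Q|=n-1$, then
$S,T\in\{C,S_1,\dots,S_m\}$ and $r$ is determined by $S$ and $T$. In this
case we call $r$ a \emph{link} and denote it by $L(S,T)$. Up to converses,
the links are
\[
L(S_i,S_j)=\graph p_{ij},\qquad L(C,S_j)=\graph h_j,\qquad
L(C,C)=\ker h_m.
\]
We attach labels to these subalgebras by setting $\ell(S_i)=i$ and
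$\ell(C)=m$.

\section{All the natural dualities for $\Gn$}\label{sec:dual}

An \emph{alter ego} $\CT$ of $\Cn$ consists of the set $C$, the discrete
topology, and any collection of finitary relations and partial or total
operations which are \emph{compatible}, in the sense that the relations
and the graphs of the operations are subalgebras of powers of $\Cn$. The
class $\IScP(\CT)$ consists of the isomorphic copies of closed
substructures of non-zero powers of $\CT$. Morphisms are continuous
structure-preserving maps.

For $\A\in\Gn$, the homomorphisms $\A\to\Cn$ form a closed substructure
$\D(\A)$ of $\CT^A$. For $X\in\IScP(\CT)$, the morphisms $X\to\CT$ form a
subalgebra $\E(X)$ of $\Cn^X$. The alter ego \emph{yields a duality on}
$\A$ if each morphism $\D(\A)\to\CT$ is evaluation at an element of $A$,
and on $\Gn$ if it does so on every $\A\in\Gn$. The duality is \emph{full}
if, in addition, the evaluation map $X\to\D\E(X)$ is an isomorphism for
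every $X\in\IScP(\CT)$.

The Test Algebra Lemma \cite[Lemma~8.1.3]{CD98} states that if $\CT$
yields a duality on the algebra formed by a compatible relation $s$, then
every morphism $\D(\A)\to\CT$ preserves $s$. The graph of an endomorphism
is isomorphic to $\Cn$, and $\End\Cn$ yields a duality on $\Gn$
\cite[Theorem~2.4]{D76}. So $\CT$ \emph{yields a duality on $\Gn$ if and
only if it yields a duality on $\Cn$}. This reduction is the one used in
\cite{DT05,CP}.

Let $\CB(\CT)$ be the set of all binary relations
$r_{ij}=\{\,(a_i,a_j)\mid a\in r\,\}$, where $r$ is a relation of $\CT$ or
the graph of an operation of $\CT$, and $i,j$ are coordinates of $r$,
possibly equal. This set is closed under converses.

\begin{lemma}\label{lem:binary}
A map $\alpha\colon\D(\Cn)\to C$ is a morphism if and only if it preserves
every member of $\CB(\CT)$.
\end{lemma}

\begin{proof}
A tuple of endomorphisms lies in the pointwise lifting of $r$ exactly when
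it defines a homomorphism $\Cn\to r$. By Lemma~\ref{lem:proj}, every
homomorphism $\Cn\to r_{ij}$ factors through the projection
$r\to r_{ij}$. So if $\alpha$ preserves $r$, it preserves $r_{ij}$. The
converse holds because $r$ is determined by the relations $r_{ij}$.
\end{proof}

Let $\Gamma(\CT)$ be the graph with vertex set $I$ in which $\ell(S)$ is
joined to $\ell(T)$ whenever the link $L(S,T)$ belongs to $\CB(\CT)$.

\begin{theorem}\label{thm:dual}
An alter ego $\CT$ of $\Cn$ yields a duality on $\Gn$ if and only if the
following conditions hold:
\begin{enumerate}
\item[(D1)] the graph $\Gamma(\CT)$ is connected;
\item[(D2)] $\CB(\CT)$ contains a link of the form $L(C,T)$;
\item[(D3)] $S_m$ is the projection of some member of $\CB(\CT)$ onto one
of its coordinates.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (D1)--(D3), and let $\alpha\colon\D(\Cn)\to\CT$ be a morphism. By
(D3), the diagonal of $S_m$ belongs to $\CB(\CT)$, so $\alpha$ preserves
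the unary relation $S_m$. If $\alpha$ preserves a link $L(S,T)$, it
therefore preserves each link obtained by replacing occurrences of $C$ by
$S_m$. Hence $\alpha$ preserves $p_{ij}$ and $p_{ji}$ whenever $i$ and $j$
are adjacent and, by (D2), it preserves some $h_j$. By (D1) and
\eqref{eq:basic} it preserves every $p_{ij}$, and then every $h_k$.
Lemma~\ref{lem:monoid}(i) now gives $\alpha(e)=e(\alpha(\id))$ for all
$e\in\End\Cn$. So $\alpha$ is an evaluation, as required.

For the converse we construct maps which preserve $\CB(\CT)$ but are not
evaluations. Let $r\in\CB(\CT)$ be written as in \eqref{eq:fleischer}. We
may ignore the diagonal of $C$, so $|Q|\leq n-1$. A pair $(e,e')$ lies in
the lifting of $r$ exactly when $\ran e\subseteq S$, $\ran e'\subseteq T$
and $\phi e=\psi e'$. Below, $(e,e')$ denotes such a pair.

\smallskip\noindent
\textbf{Case 1}: (D3) fails.

Let $\alpha$ send $h_m$ to $m$ and every other endomorphism to $\top$.
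Since $\alpha(\id)=\top$, this is not an evaluation. If $e=h_m$, then
$S\supseteq S_m$, and so $S=C$. Then $\phi$ is not injective, so
$\phi(m)=\top$. Thus $\alpha(e)\in S$ and $\phi(\alpha(e))=\top$, whatever
$e$ is. The same argument applies to $e'$, and so $\alpha$ preserves $r$.

\smallskip\noindent
\textbf{Case 2}: (D1) or (D2) fails.

Put $N(S_i)=\{h_i\}$ and $N(C)=\{\id,h_m\}$. If (D2) fails, let
$W=\{\id\}$. Otherwise let $W$ consist of $\id$ and those $h_i$ for which
$i$ is in the same component of $\Gamma(\CT)$ as $m$. In either case some
$h_i$ is outside $W$ and, for each link $L(S,T)\in\CB(\CT)$, the set
$N(S)\cup N(T)$ is contained in $W$ or disjoint from it. Define
\[
\alpha(d)=\begin{cases}d(m-1)&\text{if }d\in W,\\
\top&\text{if }d\in\End\Cn\setminus W.\end{cases}
\]
This is not an evaluation, since $\alpha(\id)=m-1$ and $h_i(m-1)\neq\top$
for all $i$.

Clearly $\alpha(e)\in S$ and $\alpha(e')\in T$. Let $w=\phi e=\psi e'$. If
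$w(m-1)=\top$, then $\phi(\alpha(e))=\top=\psi(\alpha(e'))$. Suppose that
$w(m-1)\neq\top$. Then $w$ takes at least $n-1$ values, so $r$ is the link
$L(S,T)$. Moreover $e\in N(S)$. This is clear if $S=S_i$. If $S=C$, it
holds because $\ker\phi=\ker h_m$ and $h_mh_i$ takes only $n-2$ values
when $i<m$. Likewise $e'\in N(T)$. So $e$ and $e'$ are both in $W$ or both
outside it, and again $\phi(\alpha(e))=\psi(\alpha(e'))$.
\end{proof}

For a set $H$ of partial endomorphisms, let $\Delta(H)$ be the digraph on
$I$ which has an arc $i\to j$ for each $p_{ij}\in H$ and an arc $m\to j$
for each $h_j\in H$ with $j\in I$.

\begin{corollary}\label{cor:dual}
A set $H$ of partial endomorphisms of $\Cn$ yields a duality on $\Gn$ if
and only if $\Delta(H)$ is connected as an undirected graph, $H$ contains
one of $h_1,\dots,h_m$, and $S_m$ is the domain or the range of a member
of $H$. For $n\geq5$ the least size of such a set is $n-3$.
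\end{corollary}

\begin{proof}
The only links which are graphs of maps are the graphs of the $p_{ij}$ and
the $h_j$. So the three conditions restate (D1)--(D3). A connected graph
on $I$ has at least $m-1$ edges. If $m\geq3$, the set
$\{h_1,g_2,\dots,g_{m-1}\}$ has $m-1$ members and satisfies the
conditions.
\end{proof}

\begin{ex}
The alter egos of \cite[Theorem~3.3]{CP} are given by the sets
$\{\sigma_1,\dots,\sigma_{m-1},h_j\}$ with $\sigma_i\in\{f_i,g_i\}$. The
graph is the path $1,2,\dots,m$ together with an edge from $m$ to $j$, and
$\sigma_{m-1}$ witnesses (D3). So each yields a duality. The corollary
also shows that this duality is optimal, meaning that no operation can be
deleted, exactly when $j\geq m-1$. Indeed, if $j\leq m-2$ we may delete
$\sigma_j$, while if $j\geq m-1$ each deletion violates one of the three
conditions. The remark following Theorem~3.3 in the arXiv version of
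\cite{CP}, that all these dualities are optimal, should be restricted
accordingly. For instance, when $n=5$ the map $g_1$ is the inverse of
$h_1g_2$, and so is redundant in $\{g_1,g_2,h_1\}$.
\end{ex}

\section{From axioms to dual spaces: a dichotomy}\label{sec:axioms}

In this section $\CM$ is a finite non-empty set of finite algebras, with
disjoint universes, such that
\begin{enumerate}
\item[$(*)$] the type includes a constant, the variety generated by $\CM$
is arithmetical, and every subalgebra of a member of $\CM$ is subdirectly
irreducible (and so non-trivial).
\end{enumerate}
A finite Heyting algebra is subdirectly irreducible exactly when $\top$ is
join-irreducible, and a finite modal algebra is so exactly when its frame
is rooted. Both properties pass to subalgebras. By J\'onsson's Lemma
\cite{Jo}, every non-trivial finitely generated variety of Heyting
algebras, or of modal algebras, is therefore $\ISP(\CM)$ for some $\CM$
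satisfying $(*)$.

We use multisorted dualities \cite[Chapter~7]{CD98}; a reader interested
only in $\Gn$ may take $\CM=\{\Cn\}$. Structures have one sort for each
$M\in\CM$, morphisms preserve sorts, powers are formed sort by sort, and
$\D(\A)$ consists of the homomorphisms from $\A$ into members of $\CM$. A
duality is \emph{strong} if each closed substructure of a non-zero power
of the alter ego is \emph{term-closed}, that is, it is the solution set of
a family of equations in the language of $\CM$. Such a solution set is a
copy of the dual of the algebra presented by the equations, and it follows
that strong dualities are full.

A \emph{Boolean structure} has a Boolean topology, clopen sorts, closed
relations, and continuous operations with closed domains. An alter ego
$\MT$ is \emph{standard} if $\IScP(\MT)$ contains every Boolean model of
the universal Horn theory of $\MT$ \cite{CDHPT}. By the Separation Theorem
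\cite[Section~1.4]{CD98}, a Boolean structure belongs to $\IScP(\MT)$
exactly when it has a non-empty family of morphisms into $\MT$ which
separate points and jointly reflect the relations and the domains of the
operations.

Let $\CS$ be the set of subalgebras of members of $\CM$. Let $P$ be the
set of all homomorphisms $p\colon S\to M$ with $S\in\CS$ and $M\in\CM$,
and let $1_S\in P$ be the inclusion map of $S$. Because there is a
constant, $P$ is closed under composition of partial maps whenever the
sorts match. Similarly, if $p$ and $q$ have the same source sort and the
same target sort, then
$\eq(p,q)=\{\,a\in\dom p\cap\dom q\mid p(a)=q(a)\,\}$ belongs to $\CS$.
The following form of J\'onsson's Lemma shows that all compatible
operations are essentially unary.

\begin{lemma}\label{lem:jonsson}
Let $r$ be a subalgebra of a product of finitely many members of $\CM$,
with projections $\pi_i$. Every homomorphism $h$ from $r$ to a member of
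$\CM$ has the form $p\pi_i$, for some $i$ and some $p\in P$ with domain
$\pi_i(r)$.
\end{lemma}

\begin{proof}
By $(*)$, $\ker h$ is meet-irreducible in the distributive congruence
lattice of $r$. It contains $\bigcap_i\ker\pi_i$, and so contains some
$\ker\pi_i$.
\end{proof}

Let $\MT_P$ be the alter ego whose operations are the members of $P$. For
a structure $X$ of this type, let $X_S$ be the domain of $1_S$ in $X$. An
equation is always understood to assert that both sides are defined. We
call $X$ a \emph{$P$-space} if it is a Boolean structure satisfying the
following axioms, for all $M\in\CM$ and all $p,q\in P$ of appropriate
sorts.
\begin{enumerate}
\item[(A1)] $1_M(x)=x$ for all $x$ of sort $M$; and if either of $q(p(x))$
and $(qp)(x)$ is defined, then $q(p(x))=(qp)(x)$.
\item[(A2)] $p(x)=q(x)$ if and only if $x\in X_{\eq(p,q)}$.
\end{enumerate}
These amount to finitely many quasi-equations in one variable. They hold
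in $\MT_P$, and hence throughout $\IScP(\MT_P)$. In a $P$-space, the
substructure $\langle x\rangle$ generated by a point $x$ is the finite set
of those elements $px$ which are defined.

\begin{lemma}\label{lem:type}
Let $x$ be a point of a $P$-space $X$. There is a least $\tau(x)\in\CS$
with $x\in X_{\tau(x)}$. Moreover:
\begin{enumerate}
\item[(i)] $px$ is defined if and only if $\tau(x)\subseteq\dom p$, and
then $\tau(px)=p(\tau(x))$;
\item[(ii)] $px=qx$ if and only if $p$ and $q$ are defined and agree on
$\tau(x)$;
\item[(iii)] if $p$ is defined and injective on $\tau(x)$, then
$x\in\langle px\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applied to the pair $p,p$, axiom (A2) shows that $p$ has domain
$X_{\dom p}$. Applied to $1_S,1_M$, it shows that $1_S$ fixes $X_S$
pointwise. So (A1) gives $X_S\cap X_T=X_{S\cap T}$ for $S,T$ of the same
sort. Hence $\tau(x)$ exists, and $x\in X_S$ if and only if
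$\tau(x)\subseteq S$. This proves (ii) and the first part of (i). Next,
$px\in X_T$ if and only if $(1_Tp)x$ is defined, that is, if and only if
$p(\tau(x))\subseteq T$. This completes (i). For (iii), let $q$ be the
inverse of $p{\restriction}_{\tau(x)}$. Then $qpx=x$ by (ii).
\end{proof}

The next lemma is the heart of the matter. We extend a morphism across one
subalgebra at a time. The values already assigned determine each new value
modulo the monolith, and the remaining choice can be made continuously.

\begin{lemma}\label{lem:extend}
Assume that $\ISP(\CM)$ is a variety. Let $Y$ be a closed substructure,
possibly empty, of a $P$-space $X$. Then every morphism
$\alpha\colon Y\to\MT_P$ extends to $X$.
\end{lemma}

\begin{proof}
Suppose that $Y\neq X$, and choose $S\in\CS$ of least size with
$X_S\nsubseteq Y$. As $\CS$ is finite, it suffices to extend $\alpha$ to a
closed substructure containing $Y\cup X_S$. Let $\mu$ be the monolith of
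$S$, let $G=\Aut S\subseteq P$, and let $N$ be the set of non-injective
members of $P$ with domain $S$. By the choice of $S$, we have $px\in Y$
for all $p\in N$ and $x\in X_S$, and $\tau(x)=S$ for all
$x\in X_S\setminus Y$. For $x\in X_S$ define
\[
B(x)=\{\,a\in S\mid p(a)=\alpha(px)\text{ for all }p\in N\,\}.
\]
The map $B$ is locally constant. Also $B(gx)=g(B(x))$ for $g\in G$, since
$p\mapsto pg$ permutes $N$, and $\alpha(x)\in B(x)$ if $x\in X_S\cap Y$.
We proceed in three steps.

\smallskip\noindent
\textbf{1.} \emph{Each $B(x)$ is a block of $\mu$.}

Every quotient of $S$ lies in $\ISP(\CM)$. So every non-zero congruence of
$S$ is an intersection of kernels of members of $N$, the empty
intersection being $S^2$. In particular $\bigcap_{p\in N}\ker p=\mu$, and
we need only show that $B(x)\neq\varnothing$.

For $p\in N$ we have $px\in X_{p(S)}$, so there is $a_p\in S$ with
$p(a_p)=\alpha(px)$. Let $p,q,r\in N$ with
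$\ker r\supseteq\ker p\vee\ker q$. Write $r=p'p$ with $p'\in P$. Then
$r(a_p)=p'(\alpha(px))=\alpha(rx)$, and likewise $r(a_q)=\alpha(rx)$. As
this holds for all such $r$, we get $(a_p,a_q)\in\ker p\vee\ker q$. In an
arithmetical variety every finite, pairwise compatible system of
congruences has a solution (the Chinese Remainder Theorem; see \cite{KP}).
So there is $a\in S$ with $p(a)=p(a_p)$ for all $p\in N$, and
$a\in B(x)$.

\smallskip\noindent
\textbf{2.} \emph{There is a continuous map $\beta\colon X_S\to S$ which
agrees with $\alpha$ on $X_S\cap Y$ and satisfies $\beta(x)\in B(x)$ and
$\beta(gx)=g\beta(x)$ for all $x\in X_S$ and $g\in G$.}

Since $X_S$ is Boolean and $S$ is finite, the restriction of $\alpha$ to
$X_S\cap Y$ has a continuous extension $\beta_0\colon X_S\to S$. The set
\[
O=\{\,x\in X_S\mid\beta_0(x)\in B(x)\text{ and }
\beta_0(gx)=g\beta_0(x)\text{ for all }g\in G\,\}
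\]
is clopen in $X_S$, is $G$-invariant, and contains $X_S\cap Y$. By
Lemma~\ref{lem:type}(ii), $G$ acts freely on the Boolean space
$Z=X_S\setminus O$. So $Z$ is covered by clopen subsets $V_1,\dots,V_s$,
each disjoint from its translates by non-identity elements of $G$. The
clopen set
\[
F=\bigcup_i\bigl(V_i\setminus G(V_1\cup\dots\cup V_{i-1})\bigr)
\]
meets each orbit in $Z$ exactly once. Choose an element $c(B)$ of each
block $B$ of $\mu$. Let $\beta=\beta_0$ on $O$, and let
$\beta(gx)=g(c(B(x)))$ for $x\in F$ and $g\in G$. This map has the stated
properties.

\smallskip\noindent
\textbf{3.} \emph{The extension.}

Let $Y'$ be the union of $Y$ and the sets $p(X_S)$, where $p$ runs over
the injective members of $P$ with domain $S$. Each such $p$ maps $X_S$
homeomorphically onto a closed set, the inverse being given by
$p^{-1}\in P$. Define $\alpha'$ to be $\alpha$ on $Y$, and put
$\alpha'(px)=p\beta(x)$ for $x\in X_S$.

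These definitions are consistent. If $px\in Y$, then $x\in Y$ and
$p\beta(x)=\alpha(px)$. If $px=qy\notin Y$, then $\tau(x)=\tau(y)=S$, and
so $p(S)=q(S)$. Then $g=q^{-1}p\in G$ and $y=gx$, whence
$q\beta(y)=qg\beta(x)=p\beta(x)$. Being continuous on each of finitely
many closed sets, $\alpha'$ is continuous.

Finally let $z=px\in Y'\setminus Y$, and suppose that $r\in P$ is defined
at $z$. Then $rp$ has domain $S$. We claim that $rz\in Y'$ and
$\alpha'(rz)=rp\beta(x)=r\alpha'(z)$. If $rp$ is injective this holds by
definition, and if $rp\in N$ it holds because $\beta(x)\in B(x)$. So $Y'$
is a closed substructure and $\alpha'$ is a morphism.
\end{proof}

\begin{lemma}\label{lem:separate}
Assume that $\ISP(\CM)$ is a variety, and let $x$ be a point of a
$P$-space $X$.
\begin{enumerate}
\item[(i)] For each $a\in\tau(x)$ there is a morphism
$\alpha\colon X\to\MT_P$ with $\alpha(x)=a$.
\item[(ii)] If $Y$ is a closed substructure and $x\notin Y$, then there
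are two morphisms $X\to\MT_P$ which agree on $Y$ and differ at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:type}, $px\mapsto p(a)$ is a well-defined morphism on
$\langle x\rangle$. Extending it gives (i). For (ii), take $a\neq b$
related by the monolith of $\tau(x)$, and take $\alpha$ with
$\alpha(x)=a$. If $px\in Y$, then $p$ is not injective on $\tau(x)$, by
Lemma~\ref{lem:type}(iii), and so $p(b)=p(a)=\alpha(px)$. Hence
$\alpha{\restriction}_Y$ and the map $px\mapsto p(b)$ together define a
morphism on $Y\cup\langle x\rangle$. Extend this to $X$.
\end{proof}

\begin{theorem}\label{thm:standard}
Let $\CM$ satisfy $(*)$ and assume that $\ISP(\CM)$ is a variety. Then
$\IScP(\MT_P)$ is exactly the class of Boolean models of\/ {\rm(A1)} and
{\rm(A2)}, and $\MT_P$ yields a strong duality. In particular $\MT_P$ is
standard, and $\ISP(\CM)$ is dually equivalent to the category of
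$P$-spaces.
\end{theorem}

\begin{proof}
Let $X$ be a $P$-space. It has a morphism into $\MT_P$, by
Lemma~\ref{lem:extend}. If $p$ is not defined at a point $x$ of its source
sort, then some morphism sends $x$ into $\tau(x)\setminus\dom p$. Let
$x\neq y$ have the same sort. If $x\notin\langle y\rangle$, one of the two
morphisms given by Lemma~\ref{lem:separate}(ii) separates $x$ from $y$. If
$x=py$, then $p(a)\neq a$ for some $a\in\tau(y)$, and a morphism sending
$y$ to $a$ separates them. So $X\in\IScP(\MT_P)$.

That $\MT_P$ yields a duality follows by the usual near-unanimity
argument, which we recall. Let $\alpha\colon\D(\A)\to\MT_P$ be a morphism,
and for $a\in A$ let $O_a$ be the clopen set on which $\alpha$ agrees with
evaluation at $a$. Given $x,y\in\D(\A)$, write
$r=\{\,(x(a),y(a))\mid a\in A\,\}$ as in \eqref{eq:fleischer}. Then
$\alpha(x)\in S$ and $\alpha(y)\in T$. For $u\in\D(Q)$ we have
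$u\phi,u\psi\in P$ and $u\phi x=u\psi y$, so
$u\phi(\alpha(x))=u\psi(\alpha(y))$. As $Q\in\ISP(\CM)$, it follows that
$(\alpha(x),\alpha(y))\in r$. Thus the sets $O_a\times O_a$ cover
$\D(\A)^2$. A finite subcover yields a finite partition of $\D(\A)$ in
which any two blocks lie in a common $O_a$. If $U\cup V$, $U\cup W$ and
$V\cup W$ lie in $O_a$, $O_b$ and $O_c$ respectively, and $t$ is a
majority term, then $U\cup V\cup W\subseteq O_{t(a,b,c)}$. By induction on
the number of blocks, some $O_a$ is the whole of $\D(\A)$.

A non-zero power of $\MT_P$ is the dual of a free algebra, so its
morphisms into $\MT_P$ are term functions. By
Lemma~\ref{lem:separate}(ii), its closed substructures are term-closed.
\end{proof}

We now show that the hypothesis that $\ISP(\CM)$ be a variety is
necessary, even if we are free to change the alter ego and to use axioms
from any logic. The obstruction is a Boolean space with a connected
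quotient. This idea goes back to Stralka's example for Priestley spaces
\cite{St}; see \cite{CDJP} for related non-axiomatisability results.

\begin{theorem}\label{thm:nonstandard}
Let $\CM$ satisfy $(*)$ and assume that $\ISP(\CM)$ is not a variety. Let
$\MT$ be any alter ego which yields a duality on $\ISP(\CM)$. Then there
are two Boolean structures, one in $\IScP(\MT)$ and the other not, which
are isomorphic when their topologies are ignored. In particular $\MT$ is
not standard, and $\IScP(\MT)$ is not first-order axiomatisable among
Boolean structures.
\end{theorem}

\begin{proof}
By J\'onsson's Lemma there are $S\in\CS$ and a congruence $\theta$ of $S$
such that $S/\theta$ is subdirectly irreducible and embeds in no member of
$\CM$. Let $\theta^+$ be the unique upper cover of $\theta$. Let $F_1$
consist of those $f\in\D(S)$ with $\ker f\supseteq\theta^+$, and let
$F_0=\D(S)\setminus F_1$. No $f\in\D(S)$ has kernel $\theta$, so
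$\ker f\nsupseteq\theta$ for all $f\in F_0$.

Let $\phi\colon K\to L$ be a continuous surjection from a non-empty
Boolean space onto a Hausdorff space. Let $\A_\phi$ be the subalgebra of
$S^K$ consisting of all maps $a$, continuous or not, such that for all
$k,l\in K$
\[
(a(k),a(l))\in\theta^+,\qquad\text{and}\qquad
\phi(k)=\phi(l)\ \Longrightarrow\ (a(k),a(l))\in\theta.
\]
It contains the constant maps. Put
$X_\phi=\{\,f\pi_k\mid f\in\D(S),\ k\in K\,\}$. By
Lemma~\ref{lem:jonsson} this is a substructure of $\D(\A_\phi)$. We shall
give it a topology of our own.

For $\bar k\in K^d$, let $A(\bar k)$ be the set of those $s\in S^d$ such
that $s_i$ and $s_j$ are always $\theta^+$-related, are $\theta$-related
if $\phi(k_i)=\phi(k_j)$, and are equal if $k_i=k_j$. This is the
projection of $\A_\phi$ onto the coordinates $\bar k$. To extend $s$,
partition $L$ into sets each containing just one of the distinct points
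$\phi(k_i)$, partition their pre-images into sets each containing just one
of the distinct points $k_i$, and assign the value $s_i$ on the set
containing $k_i$. If $L$ is Boolean, all these sets may be taken to be
clopen, and the extension is then continuous.

\smallskip\noindent
\textbf{1.} \emph{$X_\phi$ is a Boolean structure in a natural way.}

We have $f\pi_k=g\pi_l$ if and only if $f=g$ and either $k=l$ or
$f\in F_1$. This follows by evaluating at constant maps and noting that
$\theta\subseteq A(k,l)\subseteq\theta^+$ when $k\neq l$. So we may
topologise $X_\phi$ as the disjoint union of $K\times F_0$ and $F_1$, with
$F_0$ and $F_1$ discrete. This space is Boolean, and $k\mapsto f\pi_k$ is
continuous for each $f$.

Let $r$ be a compatible $d$-ary relation and fix $f_1,\dots,f_d\in\D(S)$.
The tuple $(f_1\pi_{k_1},\dots,f_d\pi_{k_d})$ lies in the lifting of $r$
exactly when $f_1\times\dots\times f_d$ maps $A(\bar k)$ into $r$. Since
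$K$ and $L$ are Hausdorff, $A(\bar l)\supseteq A(\bar k)$ for all $\bar l$
near $\bar k$. So this condition defines a closed subset of $K^d$. The
lifting of $r$ to $X_\phi$ is thus a finite union of compact sets, and is
closed. This applies also to domains and graphs of operations, so the
operations are continuous.

\smallskip\noindent
\textbf{2.} \emph{If $L$ is Boolean, then $X_\phi\in\IScP(\MT)$.}

Evaluation at a continuous member of $\A_\phi$ is a morphism. The
continuous members project onto every $A(\bar k)$, so these morphisms
separate points and jointly reflect all compatible relations.

\smallskip\noindent
\textbf{3.} \emph{If $L=[0,1]$, then $X_\phi\notin\IScP(\MT)$.}

For $k,l\in K$, composition with the surjection
$(\pi_k,\pi_l)\colon\A_\phi\to A(k,l)$ embeds the finite structure
$\D(A(k,l))$ in $\D(\A_\phi)$, and the image lies in $X_\phi$ by
Lemma~\ref{lem:jonsson}. Let $\alpha\colon X_\phi\to\MT$ be a morphism and
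put $a(k)=\alpha(1_S\pi_k)$. As $\MT$ yields a duality, $\alpha$ acts on
$\D(A(k,l))$ as evaluation at an element of $A(k,l)$, which must be
$(a(k),a(l))$. So $a$ is a continuous member of $\A_\phi$. Since $\phi$ is
a quotient map, $k\mapsto a(k)/\theta$ factors continuously through
$[0,1]$, and hence is constant.

Now fix $k,l$ with $\phi(k)\neq\phi(l)$, so that $A(k,l)=\theta^+$. We
have shown that every morphism on $X_\phi$ acts on $\D(\theta^+)$ as
evaluation at an element of the subalgebra $\theta$. If
$X_\phi\in\IScP(\MT)$, the restriction map $\D(\theta^+)\to\D(\theta)$ is
therefore an embedding. It is surjective by Lemma~\ref{lem:jonsson},
because both projections map $\theta$ onto $S$. By duality, the inclusion
of $\theta$ in $\theta^+$ is then an isomorphism, a contradiction.

\smallskip
To finish, let $K=2^\omega\times2^\omega$. Let $\phi_0$ be the first
projection, and let $\phi_1$ be $\phi_0$ followed by a continuous
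surjection $2^\omega\to[0,1]$. Each map has $2^{\aleph_0}$ fibres, all of
size $2^{\aleph_0}$. So some permutation of $K$ carries the fibres of one
onto those of the other. It induces an isomorphism between $X_{\phi_0}$
and $X_{\phi_1}$ as structures without topology.
\end{proof}

Thus, under $(*)$, \emph{a standard dualising alter ego exists if and only
if $\ISP(\CM)$ is a variety}. Both alternatives occur for Heyting
algebras.

\begin{ex}
Take the six-element poset with three maximal points, a point $u$ covered
by all three, a point $v$ covered by just two of them, and a least
element. Let $M$ be its Heyting algebra of up-sets. An Esakia morphism
onto ${\uparrow}u$ would be bijective on maximal points, and would send
$v$ to a point below exactly two of them. There is no such point. So the
algebra of up-sets of ${\uparrow}u$ is a subdirectly irreducible quotient
of $M$ which does not embed in $M$, and Theorem~\ref{thm:nonstandard}
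applies to $\{M\}$.
\end{ex}

\section{All the full dualities for $\Gn$}\label{sec:full}

We return to $\CM=\{\Cn\}$, so that $P$ is the set of partial
endomorphisms of $\Cn$. Term functions of an alter ego are in general
partial. The equivalence of (1) and (4) below is due to Davey, Haviar and
Niven \cite{DHN07}, and the counting argument adapts the familiar proof
that endomorphisms are term functions of any fully dualising alter ego
(see \cite[Section~1]{DPW18}).

\begin{theorem}\label{thm:full}
For an arbitrary alter ego $\CT$ of $\Cn$ the following are equivalent:
\begin{enumerate}
\item[(1)] $\CT$ yields a full duality on $\Gn$;
\item[(2)] each of $g_1,\dots,g_{m-1},h_1$ extends to a unary term
function of $\CT$;
\item[(3)] each partial endomorphism of $\Cn$ extends to a unary term
function of $\CT$;
\item[(4)] $\CT$ yields a strong duality on $\Gn$.
\end{enumerate}
If these hold, then $\CT$ is standard. It also has an operation with range
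$S_j$ for each $j\in I$, and so has at least $n-2$ operations.
\end{theorem}

\begin{proof}
Assume (1). Let $e\in\End\Cn$ take $k$ values, and let $X$ be the
substructure of $\D(\Cn)$ generated by $e$. Its members are the maps $te$,
where $t$ is a unary term function defined on $\ran e$. Each takes at most
$k$ values. The map $\alpha\mapsto\alpha(e)$ embeds $\E(X)$ in $\Cn$, and
the evaluations show that its image contains $\ran e$. So $\E(X)$ is a
chain with at least $k$ elements. Therefore $|X|=|\D\E(X)|$ is at least
the number of subalgebras of $\Cn$ with at most $k$ elements. It follows
that $X$ contains every endomorphism taking at most $k$ values. With
$e=\id$ we find that $h_1$ is a term function. With $e=h_i$, for $i<m$, we
obtain $t$ such that $th_i=h_{i+1}=g_ih_i$, and so $t$ extends $g_i$. This
proves (2).

By Lemma~\ref{lem:monoid}(ii), (2) implies (3). Assume (3). Then every
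morphism $\D(\A)\to\CT$ preserves $P$, and every substructure of a power
of $\CT$ is closed under $P$. So (4) follows from
Theorem~\ref{thm:standard}. Finally, (4) implies (1).

It is proved in \cite{DPW18} that if some standard alter ego fully
dualises a finite algebra, then every alter ego which fully dualises that
algebra is standard. By Theorem~\ref{thm:standard} this applies to $\Cn$.

For the last assertion, take a shortest unary term defining $h_j$. It has
the form $h(t_1,\dots,t_d)$, where $h$ is an operation of $\CT$ whose
range contains $S_j$. By Lemma~\ref{lem:jonsson}, $h=p\pi_i$ on its
domain. If $h$ had range $C$, then $p$ would be the identity and $t_i$
would define $h_j$. So $h$ has range $S_j$.
\end{proof}

\begin{corollary}\label{cor:full}
A set $H$ of partial endomorphisms of $\Cn$ yields a full duality on $\Gn$
if and only if it contains one of $h_1,\dots,h_m$ and $\Delta(H)$ is
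strongly connected. The least size of such a set is $n-2$, and exactly
$(n-3)!$ sets of this size yield a full duality.
\end{corollary}

\begin{proof}
An arc $i\to j$ comes from a member of $H$ which extends $p_{ij}$. If
$\Delta(H)$ is strongly connected, then every $p_{ij}$ extends to a term
function. If also $h_j\in H$, then $h_1=p_{j1}h_j$ is a term function, and
Theorem~\ref{thm:full} applies.

Conversely, assume that the duality is full. By Corollary~\ref{cor:dual},
$H$ contains some $h_j$. Given $i\neq j$, take a composite of non-identity
members of $H$ which extends $p_{ij}$. Each factor in turn maps some $S_k$
injectively onto some $S_l$. That factor is either $p_{kl}$ or $h_l$, and
in the second case $k=m$ because $h_l(m)=h_l(\top)$. So the factors trace
a directed walk from $i$ to $j$.

A strongly connected digraph on $m\geq2$ vertices has at least $m$ arcs,
with equality only for a directed Hamiltonian cycle. There are $(m-1)!$
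such cycles. Each arises from exactly one $m$-element set satisfying our
conditions, since the arc leaving $m$ must come from an endomorphism.
\end{proof}

Among the sets $\{\sigma_1,\dots,\sigma_{m-1},h_j\}$ considered in
\cite{CP}, the only one whose digraph is a Hamiltonian cycle is
$\{g_1,\dots,g_{m-1},h_1\}$, which gives $1\to2\to\dots\to m\to1$. This
recovers \cite[Theorem~5.1]{CP}.

\section{Applications: explicit axioms and Esakia spaces}\label{sec:appl}

Our first application is to the axiomatisation problem for the alter ego
$\CT_0$ with operations $g_1,\dots,g_{m-1},h_1$. The axioms (A1) and (A2)
involve exponentially many operations. We replace them by $O(n^2)$
quasi-equations in the language of $\CT_0$.

Define terms by $h_{i+1}(x)=g_i(h_i(x))$ for $1\leq i<m$, and
$h_{m+1}(x)=x$. For $i\in I$, let $\delta_i(x)$ be the equation
$h_i(x)=h_{i+1}(x)$. In $\CT_0$ it says that $x\neq i$. In the subscript
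in (G3) below, $h_j(i)$ is the number $i$ if $i<j$, and $i+1$ otherwise.

\begin{theorem}\label{thm:explicit}
A Boolean structure of the type of $\CT_0$ belongs to $\IScP(\CT_0)$, or
equivalently is isomorphic to the dual of an algebra in $\Gn$, if and only
if it satisfies:
\begin{enumerate}
\item[(G1)] $h_{j+1}h_i(x)=h_ih_j(x)$, for $1\leq i\leq j\leq m$;
\item[(G2)] $x\in\dom g_i\Rightarrow\delta_i(x)$ and
$\delta_i(x)\Rightarrow h_ig_{m-1}\cdots g_i(x)=x$, for $1\leq i<m$;
\item[(G3)] $\delta_i(x)\Leftrightarrow\delta_{h_j(i)}(h_j(x))$, for
$1\leq i<m$ and $1\leq j\leq m$.
\end{enumerate}
\end{theorem}

\begin{proof}
The axioms hold in $\CT_0$, by Lemma~\ref{lem:monoid}(i), by
\eqref{eq:basic}, and because $h_j$ identifies only $m$ and $\top$. So
they hold throughout $\IScP(\CT_0)$. Conversely, let $X$ be a Boolean
model. By Theorem~\ref{thm:standard} it suffices to expand $X$ to a
$P$-space.

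By (G1) each $h_i$ is total on $X$, and Lemma~\ref{lem:monoid}(i) gives an
action of $\End\Cn$ on $X$ by continuous maps. Let $X_i$ be the closed set
defined by $\delta_i$. Then $X_i=h_i(X)$. One inclusion is (G1) with
$j=i$, and the other is (G2) or, when $i=m$, the equation $\delta_m$
itself. By (G2), $X_i=\dom g_i$ for $i<m$. Put
\[
\rho(x)=\{\,i\in I\mid x\notin X_i\,\},\qquad
X(U)=\{\,x\in X\mid\rho(x)\subseteq U\,\}\quad(U\subseteq I).
\]
Each $X(U)$ is closed. We have $j\notin\rho(h_jx)$, and $h_j$ maps $[m-1]$
bijectively onto $I\setminus\{j\}$. So (G3) gives the following formula
for $e=h_j$, and hence for all endomorphisms $e$:
\begin{equation}\label{eq:rho}
\rho(ex)=e(\rho(x))\cap I.
\end{equation}

We claim that $e_U$ maps $X([k])$ bijectively, and so homeomorphically,
onto $X(U)$, where $k=|U|$. We use induction on the sum of the elements of
$U$. Suppose first that $U=[k]$. Each $x\in X([k])$ satisfies
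$h_{k+1}x=\dots=h_{m+1}x=x$, and so is fixed by $e_{[k]}=h_{k+1}^{m-k}$.
Otherwise choose $j\in I\setminus U$ with $j<\max U$, and let
$V=h_j^{-1}(U)\subseteq[m-1]$. Then $V$ has $k$ elements and smaller sum,
and $e_U=h_je_V$. The map $h_j\colon X_m\to X_j$ is onto because
$h_j=h_jh_m$. It is injective because $g_{m-1}\cdots g_jh_j=h_m$ fixes
$X_m$ pointwise. By \eqref{eq:rho} it restricts to a bijection from $X(V)$
onto $X(U)$. The claim follows.

Let $p\in P$ have domain $\widehat U$, with $|U|=k$. By the claim we may
define a continuous map $p^X$ on $X(U)$ by $p^X(e_Uz)=(pe_U)z$, for
$z\in X([k])$. In fact
\begin{equation}\label{eq:action}
p^X(ez)=(pe)z\qquad\text{for all }z\in X\text{ and all }e\in\End\Cn
\text{ with }\ran e\subseteq\widehat U.
\end{equation}
Indeed $e=e_Ue'$ for an endomorphism $e'$ with range contained in
$\widehat{[k]}$, and $e'z\in X([k])$ by \eqref{eq:rho}. It follows from
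\eqref{eq:action} that $p^X$ is the original operation when $p$ is an
endomorphism. The same is true when $p=g_i$, as we see by taking $e=h_i$.

It remains to check (A1) and (A2) at a point $x$. Let $W=\rho(x)$. By the
claim and \eqref{eq:rho}, $x=e_Wz$ for some $z$ with $\rho(z)=[\,|W|\,]$.
Now $p^X(x)$ is defined exactly when $W\subseteq\dom p$, and then
\[
p^X(x)=(pe_W)z\qquad\text{and}\qquad\rho(p^X(x))=p(W)\cap I.
\]
Hence $q^X(p^X(x))$ is defined exactly when $W\subseteq\dom(qp)$, and by
\eqref{eq:action} it then equals $(qpe_W)z=(qp)^X(x)$. This proves (A1).
If $p$ and $q$ agree on $\widehat W$, then $p^X(x)=q^X(x)$. Conversely, if
$p^X(x)=q^X(x)$, then $p(\widehat W)=q(\widehat W)$. So the restrictions
of $p$ and $q$ to $\widehat W$ have the same range, and are equal. This
proves (A2).
\end{proof}

Davey's duality by endomorphisms \cite{D76} is not full, so its dual
spaces form a proper subclass of the topological quasivariety concerned.
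We can now say which subclass.

\begin{corollary}
A Boolean space $X$ with continuous self-maps $h_1,\dots,h_m$ is
isomorphic to $(\D(\A);h_1,\dots,h_m)$ for some $\A\in\Gn$ if and only if
it satisfies {\rm(G1)} and {\rm(G3)}, the maps $h_1,\dots,h_m$ have the
same kernel, and each point satisfying $\delta_i$ lies in $h_i(X)$.
\end{corollary}

\begin{proof}
The conditions are necessary by Theorem~\ref{thm:explicit} and
\eqref{eq:basic}. If they hold, then for $i<m$ the rule
$g_i(h_iz)=h_{i+1}z$ defines a map on the closed set $h_i(X)$. It is
continuous because $h_i\colon X\to h_i(X)$ is a quotient map. Axiom (G2)
follows from the instances $h_{i+1}h_i=h_ih_i$ and $h_i=h_ih_m$ of (G1).
So Theorem~\ref{thm:explicit} applies.
\end{proof}

Our last application concerns the passage from natural duals to Esakia
spaces, carried out for $\Gn$ in \cite{D76} and \cite[Section~4]{CP}. It
can now be made in any finitely generated variety of Heyting algebras,
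starting from the axioms alone.

\begin{corollary}
Let $\CM$ be a finite non-empty set of finite subdirectly irreducible
Heyting algebras such that $\ISP(\CM)$ is a variety, and let $X$ be a
$P$-space. Write $x\preccurlyeq y$ if $y\in\langle x\rangle$, and
$x\simeq y$ if $\langle x\rangle=\langle y\rangle$. Then $X/{\simeq}$,
with the induced order and the quotient topology, is the Esakia space of
$\E(X)$. It determines $X$ up to isomorphism, and the Esakia space of
every algebra in $\ISP(\CM)$ arises in this way.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:standard} we may assume that $X=\D(\A)$, and only the
first assertion needs proof. The map $x\mapsto x^{-1}(\top)$ sends $X$
continuously into the space of prime filters of $\A$. We have
$x^{-1}(\top)\subseteq y^{-1}(\top)$ if and only if
$\ker x\subseteq\ker y$, that is, if and only if $x\preccurlyeq y$. If $F$
is a prime filter, then $\A/F$ is finitely subdirectly irreducible. It is
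finite by J\'onsson's Lemma, and so embeds in a member of $\CM$. Hence our
map is surjective and, by compactness, it is a quotient map.
\end{proof}

\end{document}
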